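\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\zh}{\hat{0}}
\newcommand{\oneh}{\hat{1}}
\newcommand{\lm}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Shellings from maximal chain descent orders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lacina associated a partial order on maximal chains, the maximal chain descent order, to every CL-labeling of a finite bounded poset. He proved that its linear extensions are exactly the shellings in which the restriction face of each maximal chain is its descent set. We prove this theorem directly from the definitions by one extremal argument: in a linear extension, the first maximal chain that contains the descents of $m$ must be $m$ itself. The proof needs no structural results about the order and no earlier shelling theorem. In fact, the lexicographic shelling theorem of Bj\"orner and Wachs and the order relations on which the original proof rests follow as corollaries.
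\end{abstract}

\section{Introduction}

Lexicographic shellability, developed by Bj\"orner \cite{Bj80} and by Bj\"orner and Wachs \cite{BW82,BW96}, reads the topology of a poset from a labeling of its cover relations. If $\lm$ is a CL-labeling of a finite bounded poset $P$, then sorting the maximal chains by their label sequences shells the order complex $\Delta(P)$, and the restriction face of a maximal chain $m$ is its set of descents $D(m)$. Other shellings may have these same restriction faces. Lacina \cite{La} determined all of them by means of the maximal chain descent order $P_\lm(2)$, in which one steps down from a maximal chain by replacing a descent with an ascending chain. The purpose of this paper is to give a simpler proof of his result.

The Boolean lattice $B_3$ already shows the idea. Label each cover relation by the number it adds, and name each maximal chain by its label sequence. The maximal chain descent order is then the weak order on $S_3$, generated by
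\[
123\to 213\to 231\to 321 \qquad\text{and}\qquad 123\to 132\to 312\to 321 .
\]
Here is a linear extension which is not lexicographic, together with the descent sets.
\[
\begin{array}{c|cccccc}
m & 123 & 213 & 132 & 231 & 312 & 321\\ \hline
D(m) & \emptyset & \{\{2\}\} & \{\{1,3\}\} & \{\{2,3\}\} & \{\{3\}\} & \{\{3\},\{2,3\}\}
\end{array}
\]
The chains passing through $\{2,3\}$ are $231$ and $321$, and $231$ is listed first. In the same way, every chain in the list is the first one to contain its own descent set. We will see that this property holds in general, and that it immediately gives the following theorem.

\begin{theorem}[Lacina, Theorem 1.1 of \cite{La}]\label{thm:intro}
Suppose $\lm$ is a CL-labeling of a finite bounded poset $P$, and $\Omega$ is a total order on the maximal chains of $P$. Then these two conditions are equivalent:
\begin{itemize}
\item[(1)] $\Omega$ is a linear extension of $P_\lm(2)$.
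\item[(2)] $\Omega$ is a shelling of $\Delta(P)$ whose restriction faces are $R(m)=D(m)$ for all maximal chains $m$.
\end{itemize}
\end{theorem}

This is proved below as Theorem~\ref{thm:main}. As in \cite{La}, the poset need not be graded, and the labels may depend on roots and may come from any poset.

The proof in \cite{La} first develops the structure of $P_\lm(2)$. An induction along the lexicographic order produces a least element (Proposition 3.12). Relations are lifted from rooted intervals to $P$ (Lemma 3.14). A second induction, on the number of intervals where two chains differ, then gives a comparability criterion (Corollary 3.15). The shelling property is deduced from this criterion and the proof of Theorem 5.8 of \cite{BW96}. Finally, the restriction faces are identified using that theorem itself and the characterization of shellings by interval partitions in Proposition 2.5 of \cite{BW96}. We use none of these results. They are replaced by the single extremal argument of Lemma~\ref{lem:first}, which looks at one pair of chains on one interval and makes no lexicographic comparison. Our argument for the easy implication, from (2) to (1), is essentially Lacina's.

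The two ingredients of Lemma~\ref{lem:first} have precedents. Finding a descent where two chains first separate, and then removing it, is the basic step of \cite{Bj80,BW82,BW96}. Passing to the first facet that contains a given face is familiar from Bj\"orner's shellings of Coxeter complexes and buildings \cite{Bj84}, and was axiomatized for pure complexes by Mahajan \cite{Ma}. It is also close to the use of acyclic orientations by Kalai \cite{Ka} and by Hachimori and Moriyama \cite{HM}. What we add is the observation that making this choice for the face $D(m)$ lets the basic step work for an arbitrary linear extension, with no preparation. In related work, Lacina and Stadnyk obtain shellings from linear extensions of an analogous order for recursive first atom sets (Theorem 5.13 of \cite{LS}), and Andorno and Lacina \cite{AL} study maximal chain descent orders of distributive lattices.

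The paper is organized in two further sections. Section~\ref{sec:background} recalls the definitions of shellings and CL-labelings. Section~\ref{sec:main} defines $P_\lm(2)$, proves Theorem~\ref{thm:intro}, and records some consequences of the proof.

\section{Background on Posets and Lexicographic Shellability}\label{sec:background}

\subsection{Posets and Simplicial Complexes}

Throughout, $P$ is a finite poset which is \textbf{bounded}, meaning that it has a least element $\zh$ and a greatest element $\oneh$. We write $x\lessdot y$ for a cover relation, and $[x,y]$ and $(x,y)$ for closed and open intervals. Chains are regarded as sets. For an element $x$ of a chain $m$, put $m^x=m\cap[\zh,x]$. The \textbf{order complex} $\Delta(P)$ has the chains of $P$ as its faces, so its facets are the maximal chains.

Let $F_1,\dots,F_t$ be a total order on the facets of a simplicial complex. Call a face of $F_j$ \textbf{old} if it lies in some $F_i$ with $i<j$, and define the \textbf{restriction face}
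\[
R(F_j)=\{x\in F_j \mid F_j\setminus\{x\}\text{ is an old face of }F_j\}.
\]
The order is a \textbf{shelling} if, for every $j>1$, the old faces of $F_j$ form a pure complex of dimension $\dim F_j-1$. We use this definition in the following standard form.

\begin{proposition}\label{prop:shelling}
A total order on the facets is a shelling if and only if each facet $F$ is the first facet containing $R(F)$.
\end{proposition}

\begin{proof}
The definition asks that every old face of $F$ lie in an old face of the form $F\setminus\{x\}$, that is, that every old face of $F$ omit some element of $R(F)$. Since subsets of old faces are old, this says exactly that $R(F)$ is not old.
\end{proof}

\subsection{Lexicographic Shellability}

A \textbf{chain edge labeling} $\lm$ with values in a poset $\Lambda$ gives each maximal chain $m:\zh=x_0\lessdot\dots\lessdot x_n=\oneh$ a \textbf{label sequence} $\lm_1(m),\dots,\lm_n(m)$ in $\Lambda$, where the label $\lm_i(m)$ of $x_{i-1}\lessdot x_i$ depends only on $x_0,\dots,x_i$. The set of \textbf{descents} of $m$ is
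\[
D(m)=\{x_i \mid 0<i<n \text{ and } \lm_i(m)\not\leq\lm_{i+1}(m)\}.
\]
A \textbf{rooted interval} $[u,v]_r$ is an interval $[u,v]$ together with a maximal chain $r$ of $[\zh,u]$. A maximal chain $c$ of $[u,v]_r$ takes its labels from any maximal chain of $P$ containing $r\cup c$, and it is \textbf{ascending} if these labels weakly increase. Thus, for $u<v$ in a maximal chain $m$ of $P$,
\begin{equation}\label{eq:local}
m\cap[u,v]\text{ is ascending in }[u,v]_{m^u}
\quad\Longleftrightarrow\quad
D(m)\cap(u,v)=\emptyset .
\end{equation}

\begin{definition}[\cite{BW82,BW96}]\label{def:CL}
A chain edge labeling is a \textbf{CL-labeling} if in every rooted interval
\begin{itemize}
\item[(a)] exactly one maximal chain is ascending, and
\item[(b)] its label sequence is lexicographically smaller than that of every other maximal chain.
\end{itemize}
\end{definition}

An \textbf{EL-labeling} is a CL-labeling in which the label of a cover relation is the same in all chains containing it, so everything below applies to EL-labelings.

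\section{Maximal Chain Descent Orders: Definition and Proof of the Main Theorem}\label{sec:main}

From now on, $\lm$ is a CL-labeling of $P$.

\subsection{Polygon Moves}

We restate Definitions 3.1, 3.2 and 3.6 of \cite{La}, describing each move from its upper end.

\begin{definition}[Hersh and Lacina, see \cite{La}]\label{def:move}
Let $x$ be a descent of a maximal chain $m'$, with neighbors $w\lessdot x\lessdot z$ in $m'$. Let $c$ be the ascending maximal chain of $[w,z]_{(m')^w}$, and let $m$ be the maximal chain $(m'\setminus\{x\})\cup c$. We write $m\to m'$ and call this the \textbf{polygon move} at $x$. The \textbf{maximal chain descent order} $P_\lm(2)$ is the set of maximal chains of $P$ under the reflexive and transitive closure $\preceq_\lm$ of the relation $\to$.
\end{definition}

In this situation $m$ has no descent in $(w,z)$ by \eqref{eq:local}, and the part of $m$ outside $(w,z)$ is $m'\setminus\{x\}$. Hence
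\begin{equation}\label{eq:move}
D(m)\subseteq m'\setminus\{x\}\subseteq m .
\end{equation}
In particular $x\notin D(m)$, so $m\neq m'$. A \textbf{linear extension} of $P_\lm(2)$ is therefore a total order on the maximal chains in which $m$ comes strictly before $m'$ whenever $m\to m'$.

\subsection{Equivalence of Linear Extensions and Descent Shellings}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:first}
In any linear extension of $P_\lm(2)$, each maximal chain $m$ is the first maximal chain containing $D(m)$.
\end{lemma}

\begin{proof}
Let $m'$ be the first maximal chain containing $D(m)$, and suppose $m'\neq m$. Let $u$ be the largest element of $m\cap m'$ with $m^u=(m')^u$. Then $u\neq\oneh$, so $m\cap m'$ has a least element $v$ above $u$. By the choice of $u$, the chains $m\cap[u,v]$ and $m'\cap[u,v]$ are distinct maximal chains of the same rooted interval $[u,v]_{m^u}$.

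Since $D(m)\subseteq m\cap m'$ and $m\cap m'$ misses $(u,v)$, the chain $m\cap[u,v]$ is ascending by \eqref{eq:local}. By uniqueness $m'\cap[u,v]$ is not ascending, so $m'$ has a descent $x\in(u,v)$, and $x\notin m$. Let $m''\to m'$ be the polygon move at $x$. Then $m''$ comes before $m'$, and $D(m)\subseteq m'\setminus\{x\}\subseteq m''$. This contradicts the choice of $m'$.
\end{proof}

We can now prove Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
A total order $\Omega$ on the maximal chains of $P$ is a linear extension of $P_\lm(2)$ if and only if it is a shelling of $\Delta(P)$ with $R(m)=D(m)$ for all maximal chains $m$.
\end{theorem}

\begin{proof}
Suppose $\Omega$ is a linear extension, and let $x$ be an element of a maximal chain $m$. If $x\in D(m)$, then the polygon move at $x$ gives an earlier chain containing $m\setminus\{x\}$. If $x\notin D(m)$, then $m\setminus\{x\}$ contains $D(m)$, so it lies in no earlier chain by Lemma~\ref{lem:first}. Thus $R(m)=D(m)$ for all $m$. Now Lemma~\ref{lem:first} and Proposition~\ref{prop:shelling} show that $\Omega$ is a shelling.

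Conversely, suppose $\Omega$ is a shelling with $R=D$, and let $m\to m'$. By \eqref{eq:move}, the chain $m'\neq m$ contains $D(m)=R(m)$. So $m$ comes before $m'$ by Proposition~\ref{prop:shelling}.
\end{proof}

This completes the proof of the main theorem. Nothing below is needed for it.

\begin{remark}
The classical argument compares an arbitrary pair of chains, and uses the lexicographic order to see that the later one has a descent where the two first separate. This fails for linear extensions. In $B_4$, a linear extension may begin $1234,\,2134,\,1243$. The last two of these chains first separate on $[\emptyset,\{1,2\}]$, and there the later chain is ascending. Accordingly, the proof in \cite{La} deals with all the intervals on which two chains differ. In Lemma~\ref{lem:first} we look for a descent in the \emph{earlier} chain instead. The containment $D(m)\subseteq m'$ forces one on the first interval, where the two roots agree.
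\end{remark}

\begin{remark}
Condition (b) of Definition~\ref{def:CL} has not been used. So for any chain edge labeling satisfying (a) alone, the shellings with $R=D$ are exactly the total orders in which $m$ comes before $m'$ whenever $m\to m'$. In particular, such a shelling exists if and only if the polygon moves form no directed cycle.
\end{remark}

\subsection{Consequences for Lexicographic Shellings and Order Relations}

We close by recovering the main inputs to the original proof. The first corollary shows the role of condition (b): it rules out directed cycles. Its first assertion is from \cite{La}, and its second is the theorem of Bj\"orner and Wachs \cite{BW82,BW96}.

\begin{corollary}\label{cor:lex}
The relation $\preceq_\lm$ is a partial order. Every total order on the maximal chains that is compatible with the lexicographic order of their label sequences is a shelling of $\Delta(P)$ with $R=D$.
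\end{corollary}

\begin{proof}
Let $m\to m'$, in the notation of Definition~\ref{def:move}. Since $z$ does not cover $w$, the chain $c$ has at least two labels; let $a_1\leq a_2$ be the first two. Let $b_1\not\leq b_2$ be the labels of $w\lessdot x\lessdot z$ in $m'$. By (b), either $a_1<b_1$, or $a_1=b_1$ and $a_2\leq b_2$. The second case would give $b_1\leq b_2$, so $a_1<b_1$. As $m$ and $m'$ have the same labels below $w$, the label sequence of $m$ is lexicographically smaller than that of $m'$. Hence the moves form no directed cycle, and each total order in the statement is a linear extension of $P_\lm(2)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

A maximal chain $m$ is ascending on every interval where it differs from $m'$ exactly when $D(m)\subseteq m'$. The next corollary therefore contains Proposition 3.12 and Corollary 3.15 of \cite{La}. For graded $P$, it also identifies $P_\lm(2)$ with the order that Mahajan attaches to a restriction map in Section 3 of \cite{Ma}.

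\begin{corollary}
The order $\preceq_\lm$ is the transitive closure of the relation $D(m)\subseteq m'$. In particular, the ascending maximal chain of $P$ is the least element of $P_\lm(2)$.
\end{corollary}

\begin{proof}
If $D(m)\subseteq m'$, then by Lemma~\ref{lem:first} the chain $m$ comes no later than $m'$ in every linear extension. A finite partial order is the intersection of its linear extensions, so $m\preceq_\lm m'$. Conversely, $m\to m'$ implies $D(m)\subseteq m'$ by \eqref{eq:move}. The last assertion is the case $D(m)=\emptyset$.
\end{proof}

\end{document}
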